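\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ic}{\mathfrak{c}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\Cl}{\mathrm{Cl}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Question}[Theorem]{Question}

\begin{document}

\title{Bounds for CM newforms with small coefficient fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that there are at most $k^{(6/7+o(1))k}$ CM newforms of weight $k$ with
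rational coefficients up to twisting. Under the extended Riemann hypothesis,
$6/7$ can be replaced by $4/7$. If a CM newform of weight $k\geq3$ has a
coefficient field of degree $d$, we bound the discriminant of its CM field by
$O_k(d^{(2-\delta)(k-1)})$, where $\delta>0$ is absolute. The main new tool is a
sparsity theorem for diagonal equations with large varying coefficients.
\end{abstract}

\section*{Introduction}

Sch\"utt \cite{S} proved that each weight carries only finitely many CM newforms
with rational coefficients up to twisting, assuming the extended Riemann
hypothesis (ERH) for odd real Dirichlet characters. He matched the forms of weight
$k$ with the imaginary quadratic fields whose class group is killed by $k-1$, and
then applied the work of Boyd--Kisilevsky \cite{BK} and Weinberger \cite{Wb}.
Martin \cite{M} carried the argument over to coefficient fields of bounded degree.

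The hypothesis is no longer the obstacle. These arguments only need a zero-free
half-plane, and such a half-plane was obtained in the recent preprint \cite{OAI}
(see \cite{FSW} for applications to class groups). A proof of ERH itself has also
been announced (see \cite{Liu}). We therefore claim no novelty for finiteness
alone. We ask how many forms there are, and how large their CM fields can be.

Let $N(k)$ be the number of CM newforms of weight $k$ with rational coefficients
up to twisting. The method of \cite{BK,Wb} gives $N(k)\leq k^{(4+o(1))k}$ with the
half-plane of \cite{OAI}, and $N(k)\leq k^{(1+o(1))k}$ under ERH. Our first result
goes below the second bound using only the half-plane.

\medskip\noindent
\textbf{Theorem \ref{Thm:count}}\\
{\sl As $k\to\infty$, we have $N(k)\leq k^{(6/7+o(1))k}$. Under ERH for odd real
Dirichlet characters, $N(k)\leq k^{(4/7+o(1))k}$.}
\medskip

Now allow a coefficient field of degree $d$, and let $-\Delta_K$ be the
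discriminant of the CM field. The torsion bound of Ellenberg and Venkatesh
\cite{EV} leads to $\Delta_K\ll_{k,\e}d^{2(k-1)+\e}$. This is sharp in weight $2$.
Genus theory improves it in odd weight, and a theorem of Chan and Koymans
\cite{CK} improves it in weight $4$. Our second result lowers the exponent in
every weight $k\geq3$, by a fixed proportion.

\medskip\noindent
\textbf{Theorem \ref{Thm:degree}}\\
{\sl There is an absolute constant $\delta>0$ with the following property. If a
newform of weight $k\geq3$ has CM by $K$ and a coefficient field of degree $d$,
then $\Delta_K\ll_k d^{(2-\delta)(k-1)}$.}
\medskip

The point is that $\delta$ does not depend on $k$. To the best of our knowledge,
neither theorem was known under ERH.

Section \ref{s:Hecke} relates coefficient fields to class groups and records the
analytic input. Section \ref{s:results} states the results, among them the theorem
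on diagonal equations which lies behind Theorem \ref{Thm:degree}. The proofs
occupy Sections \ref{s:rational}--\ref{s:powers}. In Section \ref{s:open} we
explain how far the results remain from the expected truth.

\section{Hecke characters and class groups}
\label{s:Hecke}

Throughout, $K$ is an imaginary quadratic field with discriminant
$-\Delta=-\Delta_K$, quadratic character $\chi_K$, norm $\NN$ and class group
$\Cl$. We put $l=k-1$, and we write $\Cl^l\cong\Cl/\Cl[l]$ for the subgroup of
$l$-th powers.

A Hecke character $\psi$ of $K$ modulo $\m$ has $\infty$-type $l$ if
$\psi(\alpha\OO_K)=\alpha^l$ for all $\alpha\equiv1\bmod\m$. By Hecke, Shimura and
Ribet \cite{R}, the newforms of weight $k\geq2$ with CM by $K$ are the series
\[
f_\psi=\sum_{\ia}\psi(\ia)\,q^{\NN\ia}=\sum_n a_nq^n
\]
with $\psi$ primitive of $\infty$-type $l$. For rational forms we understand
twisting as in \cite{S}. Thus quartic and sextic twists are allowed for
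$\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$.

\begin{Theorem}[Sch\"utt {\cite[Thm.~2.4]{S}}]\label{Thm:Schuett}
$N(k)$ is the number of imaginary quadratic fields with $\Cl^{k-1}=1$.
\end{Theorem}

For larger coefficient fields we use the following lemma. It is a variant of
\cite[Lemma 2.2, Cor.~3.2]{M}, which bounds the exponent of $\Cl^l$.

\begin{Lemma}\label{Lem:degree}
If the coefficient field $F$ of $f_\psi$ has degree $d$, then
$|\Cl^{2l}|\leq d$.
\end{Lemma}

\begin{proof}
We may assume that $\Delta>4$. Let $I$ be the group of ideals generated by the
split primes which are prime to the level. It maps onto $\Cl$. Let $n$ be the ray
class number modulo $\m$. For $\ia\in I$, the number $\psi(\ia)^n$ lies in $K$ and
generates $\ia^{ln}$. Hence $\psi(\ia)$ generates the extension of $\ia^l$ to the
ring of all algebraic integers.

For a prime $\p\in I$ above $p$, the numbers $\psi(\p)$ and $\psi(\bar\p)$ have sum
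$a_p$ and product $a_p^2-a_{p^2}$. An automorphism over $FK$ therefore permutes
them. It cannot exchange them, since it preserves $\p^l\neq\bar\p^l$. Thus
$\psi(I)\subset FK$. Put $K'=K(\mu_\infty)$ and
$I_0=\{\ia\in I:\psi(\ia)\in K'\}$. By Kummer theory,
\[
[I:I_0]=[K'(\psi(I)):K']\leq d.
\]

It remains to show that $\ia^{2l}$ is principal for $\ia\in I_0$. Let
$\gamma=\psi(\ia)$. For $\sigma\in\mathrm{Gal}(K'/K)$, put
$c_\sigma=\sigma(\gamma)/\gamma\in\mu_n$, and let $\sigma$ act on $\mu_n$ as the
$e_\sigma$-th power. The Galois group is abelian, so
$c_\sigma^{e_\tau-1}=c_\tau^{e_\sigma-1}$. The only roots of unity in $K$ are
$\pm1$, so there is a finite sum $\sum b_\tau(e_\tau-1)\equiv2\bmod n$ with
$b_\tau\in\Z$. With $\zeta=\prod c_\tau^{b_\tau}$ we get
$c_\sigma^2=\sigma(\zeta)/\zeta$ for all $\sigma$. Hence $\gamma^2/\zeta$ lies in
$K$, and it generates $\ia^{2l}$.
\end{proof}

We also need small split primes.

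\begin{Theorem}[OpenAI \cite{OAI}]\label{Thm:QRH}
No Dirichlet $L$-function has a zero with $\mathrm{Re}\,s>7/8$.
\end{Theorem}

Fix $\theta\in[1/2,1)$ such that no $L(s,\chi_K)$ vanishes for
$\mathrm{Re}\,s>\theta$. We can take $\theta=7/8$, or $\theta=1/2$ under ERH.
Theorem \ref{Thm:QRH} and ERH enter this paper only through the next lemma, which
is standard.

\begin{Lemma}\label{Lem:split}
There is a constant $C$ such that, for $Z\geq C(\log\Delta)^{1/(1-\theta)}$, the
interval $[Z/2,Z]$ contains $\gg Z/\log Z$ primes which split in $K$.
\end{Lemma}

\begin{proof}
Fix a smooth function $w\geq0$ with support in $[1/2,1]$ and integral $1$. Its
Mellin transform decays rapidly, and $L(s,\chi_K)$ has $O(\log(\Delta(|t|+2)))$
non-trivial zeros with ordinate in $[t,t+1]$. The explicit formula therefore gives
\[
\sum_n\Lambda(n)\chi_K(n)w(n/Z)\ll Z^\theta\log\Delta .
\]
By the prime number theorem, $\sum\Lambda(n)(1+\chi_K(n))w(n/Z)\geq Z/2$ if $C$ is
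large. Higher prime powers and ramified primes contribute
$O(Z^{1/2}\log Z+\log\Delta)$, and inert primes contribute nothing.
\end{proof}

\section{Formulation of the results}
\label{s:results}

\begin{Theorem}\label{Thm:count}
As $k\to\infty$, we have $N(k)\leq k^{(6/7+o(1))k}$. Under ERH for odd real
Dirichlet characters, $N(k)\leq k^{(4/7+o(1))k}$.
\end{Theorem}

\begin{Theorem}\label{Thm:degree}
There is an absolute constant $\delta>0$ with the following property. If a newform
of weight $k\geq3$ has CM by $K$ and a coefficient field of degree $d$, then
\[
\Delta_K\ll_k d^{(2-\delta)(k-1)}.
\]
\end{Theorem}

The level and nebentypus are arbitrary. Two Hecke characters of $K$ with the same
$\infty$-type differ by a character of finite order. Up to such twists, there are
thus $O_k(d^{(2-\delta)(k-1)})$ CM newforms of weight $k$ and degree at most $d$.
In odd weight, a newform with real coefficients always has CM \cite{R}, so the
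theorems apply to it without further hypothesis.

Theorem \ref{Thm:degree} comes from a statement about class groups.

\begin{Theorem}\label{Thm:class}
There is an absolute constant $\delta_1>0$ such that
\[
|\Cl^l|\gg_l\Delta^{(1+\delta_1)/(2l)}
\]
for every $l\geq2$ and every imaginary quadratic field.
\end{Theorem}

Indeed, $|\Cl[2]|\ll_\e\Delta^\e$ by genus theory. Lemma \ref{Lem:degree} then
gives
\[
d\geq|\Cl^l|/|\Cl[2]|\gg_l\Delta^{(1+\delta_1/2)/(2l)},
\]
and Theorem \ref{Thm:degree} follows.

The exponent $1/(2l)$ of \cite{EV} expresses the fact that split primes of norm
below $(\Delta/4)^{1/(2l)}$ have inequivalent $l$-th powers. Beyond that range one
has to count coincidences, as in \cite{HBP,CK}. Those papers count pairs of
primes. We count quadruples, because four primes with equivalent $l$-th powers
satisfy a diagonal equation in which $\Delta$ does not appear. Its coefficients
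vary with the quadruple, and there are far too many of them to treat the equations
one at a time. The following theorem treats all of them together.

\begin{Theorem}\label{Thm:diag}
Let $n\geq2$ and $\beta>0$. There are $\e>0$ and $l_0$, depending only on $n$ and
$\beta$, such that the following holds for $l\geq l_0$ and $Z\geq2$. Only
$O_{n,\beta,l}(Z^\beta)$ primitive vectors $p\in\Z^n$ with $1\leq p_i\leq Z$
satisfy an equation
\begin{equation}\label{eq:diag}
c_1p_1^l+\dots+c_np_n^l=0,\qquad c_i\in\Z,\quad|c_i|\leq Z^{\e l},
\end{equation}
in which no proper non-empty subsum vanishes.
\end{Theorem}

For a single coefficient vector, bounds of this kind follow from the determinant
method (see \cite{HB3,LRT}). Ternary equations with varying coefficients are
studied in \cite{DM}. What we need is the range $Z^{\e l}$ with $\e$ independent
of $l$.

Theorem \ref{Thm:count} is proved in Section \ref{s:rational}. Theorem
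\ref{Thm:diag} is proved in Section \ref{s:diag}, and Theorem \ref{Thm:class} is
deduced in Section \ref{s:powers}.

\section{Rational coefficients}
\label{s:rational}

Suppose that $\Cl^l=1$, and let $p_1<p_2$ be the two least primes which split in
$K$. If $\p_i$ lies above $p_i$, then $\p_i^l$ has a generator
$\alpha_i=(x_i+y_i\sqrt{-\Delta})/2$. The difference $\alpha_i-\bar\alpha_i$ is
prime to $\p_i$. After changing signs we thus have
\begin{equation}\label{eq:norm}
4p_i^l=x_i^2+\Delta y_i^2,\qquad x_i\geq0,\quad y_i\geq1,\quad p_i\nmid y_i .
\end{equation}
Hence $\Delta\leq4p_1^l$. By Lemma \ref{Lem:split}, this gives
\[
\log\Delta\ll l\log l,\qquad p_2\leq l^{1/(1-\theta)+o(1)}.
\]
This is the argument of \cite{BK,Wb}. The pair $(p_1,x_1)$ determines $K$, which
yields the bounds quoted in the introduction.

Sort the fields by $p_1$, $p_2$ and the dyadic interval $X/2<\Delta\leq X$. There
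are $l^{O(1)}$ families. Let $\KK$ be the largest, and put $R=|\KK|$. By Theorem
\ref{Thm:Schuett}, it suffices to bound $R$. Every sequence $l\to\infty$ has a
subsequence on which
\[
p_2=l^{A+o(1)},\qquad X=l^{(B+o(1))l},\qquad R=l^{(\rho+o(1))l},
\]
with $0\leq B\leq A\leq1/(1-\theta)$. We work along such a subsequence. We write
$F\lessapprox G$ for $F\leq l^{o(l)}G$, and $F\approx G$ if this holds in both
directions. By (\ref{eq:norm}),
\[
y_1,y_2\lessapprox l^{(A-B)l/2}.
\]

\begin{Lemma}\label{Lem:four}
The following inequalities hold.
\begin{enumerate}[(i)]
\item $\rho\leq A-B$.
\item $\rho\leq B/\max(1,A)$.
\item If $A>2$, then $\rho\leq\dfrac{2B}{3(A-2)}$.
\item If $A>1$ and $B>A/2$, then
$\rho\leq\dfrac{A-B}2+\dfrac{A}{2A-1}\Bigl(B-\dfrac A2\Bigr)$.
\end{enumerate}
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{Thm:count}]
If $A\leq1$, then (i) and (ii) give $\rho\leq1/2$. If $1<A\leq6$, they give
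$\rho\leq A/(A+1)\leq6/7$. If $A>6$, then (i) and (iii) give
$\rho\leq2A/(3A-4)\leq6/7$.

Under ERH we may assume that $1<A\leq2$. If $B\leq A/2$, then $\rho\leq1/2$ by
(ii). Otherwise put $\sigma=A/(2A-1)>1/2$. By (iv) and (i),
\[
\rho\leq\frac{\sigma A}2-\Bigl(\sigma-\frac12\Bigr)(A-B)
\leq\frac{\sigma A}2-\Bigl(\sigma-\frac12\Bigr)\rho .
\]
Hence $\rho\leq A^2/(4A-1)\leq4/7$.
\end{proof}

The proof of the lemma combines counts of solutions to (\ref{eq:norm}), of the
kind used in \cite{So,HBP}, with Linnik's device of testing a character on
products of small primes.

\subsection{Two split primes}

Eliminating $\Delta$ from (\ref{eq:norm}) gives
\[
(y_2x_1-y_1x_2)(y_2x_1+y_1x_2)=4(y_2^2p_1^l-y_1^2p_2^l).
\]
The right-hand side is non-zero, because $p_1\nmid y_1p_2$. It has size
$l^{O(l)}$, so it has $l^{o(l)}$ divisors. Thus each pair $(y_1,y_2)$ allows
$l^{o(l)}$ values of $x_1$, and hence of $\Delta$. This proves (i).

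\subsection{Many inert primes}

For $A\leq1$, part (ii) is the trivial bound $R\leq X$. From now on let $A>1$.
Let $y\leq l^{O(l)}$ be a positive integer, and let $\PP$ be the set of primes
below $p_2$ which do not divide $2p_1y$. Fix $\nu>0$, and put
\[
j=\lfloor\nu l/A\rfloor,\qquad M=p_2^j\approx l^{\nu l}.
\]
Let $\MM\subset[1,M]$ be the set of products of $j$ distinct primes from $\PP$.

The integers $y$ and $\Delta$ have $O(l\log l)$ prime factors. Hence
$|\PP|=l^{A+o(1)}$, and for each $K\in\KK$ at least half of the primes in $\PP$
are inert. The others ramify. Both $\binom{|\PP|}j$ and
$\binom{\lfloor|\PP|/2\rfloor}j$ equal $l^{(A-1+o(1))j}$. Therefore
\begin{equation}\label{eq:large}
(-1)^j\sum_{m\in\MM}\chi_K(m)\approx|\MM|\approx M^{1-1/A}
\qquad(K\in\KK),
\end{equation}
uniformly in $K$ and $y$. For (ii) and (iii) we take $y=1$.

Heath-Brown's quadratic large sieve \cite{HB2} states that
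\[
\sum_{\Delta_K\leq X}\Bigl|\sum_{m\leq M}b_m\chi_K(m)\Bigr|^2
\ll_\e(XM)^\e(X+M)\sum_m|b_m|^2
\]
for coefficients $b_m$ supported on odd squarefree integers. For $\nu>B$, this and
(\ref{eq:large}) give $R\lessapprox M/|\MM|\approx M^{1/A}$. Letting $\nu\to B$
proves (ii).

For (iii) we use the Hal\'asz--Montgomery method. The Weyl bound \cite{PY} states
that $L(1/2+it,\chi)\ll_\e(q(1+|t|))^{1/6+\e}$ for characters modulo $q$. If
$K\neq K'$, then $\chi_K\chi_{K'}$ is non-principal of modulus at most $X^2$. So
Mellin inversion gives
\[
\Bigl|\sum_m\chi_K\chi_{K'}(m)e^{-m/M}\Bigr|\lessapprox M^{1/2}X^{1/3}.
\]
Sum (\ref{eq:large}) over $K$ and apply Cauchy's inequality in $m$. We obtain
\[
R^2|\MM|\lessapprox\sum_me^{-m/M}\Bigl(\sum_{K\in\KK}\chi_K(m)\Bigr)^2
\lessapprox RM+R^2M^{1/2}X^{1/3}.
\]
If $\nu>2AB/(3(A-2))$, the last term is negligible compared with the left-hand
side. Then again $\rho\leq\nu/A$, and (iii) follows.

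\subsection{Sieving the norm equation}

Fix $y=y_2$, and write $x=x_2$ and $n=p_2^l$. Since $(n,y)=1$, the congruence
$x^2\equiv4n\bmod y^2$ has $O(2^{\omega(y)})=l^{o(l)}$ solutions. Fix one of them.
By (\ref{eq:norm}), we have $0\leq2\sqrt n-x\leq Xy^2/\sqrt n$. So $x$ lies in an
arithmetic progression $\mathcal U$ with difference $y^2$ and at most
\[
U=1+X/\sqrt n\approx l^{(B-A/2)l}
\]
terms. Let $R'$ be the number of $x\in\mathcal U$ which come from fields in $\KK$.
For such $x$ and $m\in\MM$, the Jacobi symbol $\bigl(\frac{x^2-4n}m\bigr)$ equals
$\chi_K(m)$. As in the square sieve \cite{HB1}, we deduce from (\ref{eq:large})
that
\begin{equation}\label{eq:square}
R'|\MM|^2\lessapprox\sum_{m,m'\in\MM}
\Bigl|\sum_{x\in\mathcal U}\Bigl(\frac{x^2-4n}{mm'}\Bigr)\Bigr|.
\end{equation}

Write $mm'=g^2r$ with $g=(m,m')$. The summand is $\bigl(\frac{x^2-4n}r\bigr)$,
restricted by $(x^2-4n,g)=1$. M\"obius inversion removes this restriction. It
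leaves at most $3^j$ subprogressions, each with difference prime to $r$. For a
prime $q\mid r$, the complete sum
\[
\sum_{x\bmod q}\Bigl(\frac{x^2-4n}q\Bigr)e^{2\pi iax/q}
\]
equals $-1$ if $q\mid a$. Otherwise it has modulus at most $2\sqrt q$, by Weil's
bound. Completing the sums, we see that the inner sum in (\ref{eq:square}) is
\[
\ll3^j\bigl(U/r+4^j\sqrt r\log2r\bigr)\lessapprox U/r+M .
\]
For fixed $m$, the integer $r$ determines $m'$. Hence
$\sum_{m'}1/r\leq\prod_{q\in\PP}(1+1/q)\ll\log l$, and
\[
R'\lessapprox U/|\MM|+M .
\]
Choose $\nu$ so that $M^{2-1/A}\approx U$. Then $R'\lessapprox U^{A/(2A-1)}$.
Summing over $y$ and the residue classes proves (iv). This completes the proof of
Lemma \ref{Lem:four}. \qed

\section{Diagonal equations}
\label{s:diag}

In this section we prove Theorem \ref{Thm:diag}. We group the solutions modulo an
auxiliary prime, as in the determinant method \cite{HB3}. For each group we
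construct an auxiliary function, and we control its zeros by a Wronskian, as in
the method of Thue and Roth. We then repeat the argument on subvarieties (compare
\cite{ELV}). The essential point is to keep all degrees bounded independently of
$l$.

For each vector $p$ counted in Theorem \ref{Thm:diag}, choose one equation
(\ref{eq:diag}) without vanishing subsums. Put $z=(c_1p_1^l,\dots,c_np_n^l)$. We
call $(z,p)$ a \emph{solution}. Consider irreducible closed complex varieties
\[
V\subset\{z_1+\dots+z_n=0\}\subset\mathbb P^{n-1},\qquad P\subset\mathbb A^n .
\]
A set of solutions in $V\times P$ is \emph{cut in degree $\Gamma'$} if one of the
following vanishes on it:
\begin{itemize}
\item a form in $z$ of degree at most $\Gamma'$ which is not identically zero on
$V$;
\item a polynomial in $p$ of degree at most $\Gamma'$ which is not identically zero
on $P$.
\end{itemize}

\begin{Proposition}\label{Prop:cut}
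Let $n\geq2$ and $\Gamma\geq1$ be integers, and let $0<\kappa\leq1$. There are
$\Gamma'$, $\e>0$ and $l_0$, depending only on $n,\Gamma,\kappa$, with the
following property. Let $l\geq l_0$, and let $Z$ be large in terms of
$n,\Gamma,\kappa,l$. If $V$ and $P$ have degree at most $\Gamma$, then any set $S$
of at least two solutions in $V\times P$ is a union of
$O_{n,\Gamma,\kappa}(Z^\kappa)$ subsets which are cut in degree $\Gamma'$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{Thm:diag}]
We may assume that $\beta\leq1$ and that $Z$ is large. Put $\kappa=\beta/(2n)$.
Start with the whole hyperplane $V$, with $P=\mathbb A^n$, and with $\Gamma=1$. By
B\'ezout's theorem, a subset which is cut lies in at most $\Gamma\Gamma'$ products
$V'\times P'$ of smaller dimension. Their factors are irreducible of degree at
most $\Gamma\Gamma'$. Apply the proposition to these products, and continue.

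After at most $2n-2$ steps, we have $O(Z^\beta)$ sets with at most one element
each. The successive degree bounds depend only on $n$ and $\beta$. We take the
least $\e$ and the largest $l_0$ which occur.
\end{proof}

The proof of the proposition needs a way to exchange multiplicity for degree.

\begin{Lemma}\label{Lem:mult}
Let $P\subset\C^n$ be irreducible of dimension $s\geq1$ and degree at most
$\Gamma$. Let $\Sigma$ be a non-empty finite set of smooth points of $P$. Suppose
that a polynomial $W$ is not identically zero on $P$, and that $W|_P$ vanishes to
order at least $T\geq1$ at each point of $\Sigma$. Then some polynomial of degree
at most $n\Gamma\deg W/T$ vanishes on $\Sigma$ but not identically on $P$.
\end{Lemma}

\begin{proof}
We use the inequality of Waldschmidt and Skoda (see \cite{Wa} and the introduction
of \cite{EsV}). It says that if a non-zero polynomial of degree $e$ on $\C^s$
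vanishes to order $T$ on a finite set, then this set lies on a hypersurface of
degree at most $se/T$.

A generic linear projection $\pi:P\to\C^s$ is finite of degree $\deg P$. It
satisfies $|p|\ll1+|\pi(p)|$, and it is a local isomorphism at the points of
$\Sigma$. The norm of $W$ under $\pi$ is a non-zero polynomial. By its growth, it
has degree at most $\Gamma\deg W$. Near $x_0\in\pi(\Sigma)$, one factor of the norm
is $O(|x-x_0|^T)$ and the others are bounded. So the norm vanishes to order $T$ on
$\pi(\Sigma)$. Apply the inequality and pull back by $\pi$.
\end{proof}

We now prove Proposition \ref{Prop:cut}. Put
\[
\tau=\lceil8n/\kappa\rceil,\quad\mu=4n\Gamma\tau^n,\quad\e=\frac1{4\Gamma\mu},
\quad E=\Bigl\lfloor\frac l{3\Gamma}\Bigr\rfloor,\quad T=\tau E .
\]
We take $l\geq12\Gamma$, so that $\e l\mu\leq E$. The constants $C,C_1,C_2,C_3$
below depend only on $n,\Gamma,\kappa$. We shall have $\Gamma'\geq\mu$, so we may
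assume that
\begin{equation}\label{eq:uncut}
S\text{ is not cut in degree }\mu .
\end{equation}

\subsection{Local coordinates}

Distinct primitive positive vectors are not proportional. Hence some ratio
$p_i/p_j$ is non-constant on $P$, and $s=\dim P\geq1$. Renumber the coordinates so
that $p_1,\dots,p_s$ are algebraically independent on $P$.

For $j>s$, let $g_j(p_1,\dots,p_s,p_j)$ be the irreducible polynomial which
vanishes on $P$. It has degree at most $\Gamma$. Consider the polynomials in the
same variables, of degree at most $\deg g_j$, which vanish on $S$. By
(\ref{eq:uncut}), they are the scalar multiples of $g_j$. So Cramer's rule allows
us to take $g_j$ with integer coefficients of size at most $Z^C$. The polynomial
\[
J=\prod_{j>s}\frac{\partial g_j}{\partial p_j}
\]
has degree at most $n\Gamma$ and is not identically zero on $P$. Where $J\neq0$,
the variety $P$ is smooth with local coordinates $p_1,\dots,p_s$. The partial
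derivatives in these coordinates are
\[
D_i=\frac{\partial}{\partial p_i}-\sum_{j>s}
\frac{\partial g_j/\partial p_i}{\partial g_j/\partial p_j}\,
\frac{\partial}{\partial p_j}\qquad(1\leq i\leq s).
\]

The solutions with $J(p)=0$ form a subset which is cut in degree $\mu$. For every
other solution, the value of
\[
\Pi=J^2p_1\cdots p_n
\]
is a non-zero integer of size at most $Z^C$. One of the first $O(1)$ primes
$q>Z^{\kappa/n}$ does not divide it, and these primes are $O(Z^{\kappa/n})$. So
the remaining solutions fall into $O(Z^\kappa)$ sets of the shape
\[
S'=\{(z,p)\in S:\ p\equiv t\bmod q\},
\]
where $t$ is the $p$-component of a solution in $S$ and $q\nmid\Pi(t)$. It
suffices to show that each $S'$ is a union of two subsets which are cut.

By Hensel's lemma, there is $\Phi\in\Z_q[[x_1,\dots,x_s]]^n$ with $\Phi(0)=t$,
with $\Phi_i=t_i+x_i$ for $i\leq s$, and with $g_j(\Phi)=0$ for $j>s$. Every $p$
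which occurs in $S'$ equals $\Phi(x)$ for some $x\in q\Z^s$. Under $\Phi$, the
operator $D_i$ becomes $\partial/\partial x_i$.

\subsection{A supply of monomials}

Consider the normalisation of the projective closure of $P$. Choose a prime
divisor on it along which some $p_i/p_j$ vanishes, and let $w$ be the associated
valuation. Then the entries of
\[
\omega=(w(p_1),\dots,w(p_n))\in\Z^n
\]
are not all equal. Let $A$ be a polynomial of degree at most $E$ which is not
identically zero on $P$. Its divisors of zeros and of poles have degree at most
$\Gamma E$. Therefore
\begin{equation}\label{eq:val}
|w(A)|\leq\Gamma E\leq l/3 .
\end{equation}

Let $b=\dim V$. Let $V^+\subset\mathbb P^{n-1}$ be the closure of the set of
points $(u^{\omega_1}z_1:\dots:u^{\omega_n}z_n)$ with $u\in\C^*$ and $z\in V$. If
$V^+=V$, then $\sum u^{\omega_i}z_i=0$ identically in $u$, and every solution in
$S$ would have a vanishing subsum. Hence $V^+$ has dimension $b+1$.

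Choose a set $\BB$ of exponents such that the monomials $z^m$, $m\in\BB$, form a
basis of the forms of degree $\mu$ on $V^+$. By Noether normalisation,
$|\BB|\geq\binom{\mu+b+1}{b+1}$. The vectors $(z^m)_{m\in\BB}$ attached to the
solutions in $S$ generate a subgroup of $\Z^\BB$. Let $\lambda_1,\dots,\lambda_R$
be a basis of this subgroup. Its rank $R$ is at most the value at $\mu$ of the
Hilbert function of $V$. By \cite{Ch}, that value is at most
$\deg V\cdot\binom{\mu+b}b$. Thus
\begin{equation}\label{eq:ratio}
|\BB|\geq\frac{\mu}{n\Gamma}\,R=4\tau^nR .
\end{equation}
On $S$ we can write $(z^m)_m=\sum_j\varphi_j(z)\lambda_j$. Here the $\varphi_j$
are given by forms of degree $\mu$. They take integer values on $S$ and are
linearly independent there.

Given polynomials $A_m\in\Z[p_1,\dots,p_s]$ of degree at most $E$, we put
\[
F_j=\sum_{m\in\BB}\lambda_{jm}\,p^{-lm}A_m(p)\qquad(1\leq j\leq R).
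\]

\begin{Lemma}\label{Lem:nonzero}
If the $A_m$ are not all zero, then some $F_j$ is not identically zero on $P$.
\end{Lemma}

\begin{proof}
Among the $m$ with $A_m\neq0$, choose $m_0$ so that $\langle\omega,m_0\rangle$ is
maximal. Let $\BB_0$ be the set of $m\in\BB$ with
$\langle\omega,m\rangle=\langle\omega,m_0\rangle$.

The columns of the matrix $(\lambda_{jm})$ with $m\in\BB_0$ are linearly
independent. Indeed, a relation among them gives a form $\sum_{m\in\BB_0}a_mz^m$
which vanishes on $S$. By (\ref{eq:uncut}) it vanishes on $V$. It is homogeneous
for the weights $\omega$, so it vanishes on $V^+$. Hence it is zero.

Some constant linear combination of the $F_j$ is therefore of the form
\[
p^{-lm_0}A_{m_0}+\sum_{\langle\omega,m\rangle<\langle\omega,m_0\rangle}
\gamma_m\,p^{-lm}A_m,\qquad\gamma_m\in\C .
\]
By (\ref{eq:val}), the first term has valuation at most
$-l\langle\omega,m_0\rangle+l/3$. Every other term has valuation at least
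$-l\langle\omega,m_0\rangle+2l/3$. So the combination is non-zero on $P$.
\end{proof}

\subsection{The auxiliary function}

Each $F_j\circ\Phi$ lies in $\Z_q[[x]]$. We require all its coefficients of degree
less than $T$ to be divisible by $q^T$. These are linear congruences in the
$N_0=|\BB|\binom{E+s}s$ coefficients of the $A_m$. By (\ref{eq:ratio}), the number
of congruences is at most
\[
R\binom{T+s}s\leq R\tau^s\binom{E+s}s\leq N_0/4 .
\]
The box principle gives polynomials $A_m$, not all zero, which satisfy them and
have coefficients of size at most $q^{T/4}$. We fix such a choice. For a solution
$(z,p)\in S'$, consider the function
\[
G_z=\sum_j\varphi_j(z)F_j,\qquad\text{that is,}\qquad
G_z(p')=\sum_{m\in\BB}z^m(p')^{-lm}A_m(p') .
\]

\begin{Lemma}\label{Lem:vanish}
There is a constant $C_1\geq1$ such that $G_z|_P$ vanishes to order at least
$E/C_1$ at $p$, for every $(z,p)\in S'$.
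\end{Lemma}

\begin{proof}
For a multi-index $\alpha$ with $|\alpha|\leq E$, define $B_{m,\alpha}$ by
\[
D^\alpha(p^{-lm}A_m)=p^{-lm}\,\Pi^{-|\alpha|}B_{m,\alpha}.
\]
One more derivative $D_i$ replaces $B=B_{m,\alpha}$ by
\[
\Pi\,D_iB-B\,\Pi\Bigl(2|\alpha|\frac{D_iJ}J
+\sum_{j=1}^n(lm_j+|\alpha|)\frac{D_ip_j}{p_j}\Bigr).
\]
The operator $JD_i$ has integral polynomial coefficients. By induction,
$B_{m,\alpha}$ is an integral polynomial of degree at most $E+C|\alpha|$, with
coefficients $O_l(q^{T/4}Z^{C|\alpha|})$.

At the solution itself we have $z^mp^{-lm}=c^m$, and
$|c^m|\leq Z^{\e l\mu}\leq Z^E$. Hence
\[
I_\alpha=\Pi(p)^{|\alpha|}(D^\alpha G_z)(p)=\sum_{m\in\BB}c^mB_{m,\alpha}(p)
\]
is an integer of size $O_l(q^{T/4}Z^{2E+C_1|\alpha|})$.

On the other hand, the $\varphi_j(z)$ are integers and $p=\Phi(x)$ with
$x\in q\Z^s$. Our congruences thus show that $q^{T-|\alpha|}$ divides $I_\alpha$.
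Now let $|\alpha|\leq E/C_1$. Then $|\alpha|\leq T/4$, and so
\[
q^{T-|\alpha|}\geq q^{T/4}q^{T/2}\geq q^{T/4}Z^{4E},
\qquad\text{while}\qquad I_\alpha\ll_lq^{T/4}Z^{3E}.
\]
For large $Z$ this forces $I_\alpha=0$.
\end{proof}

\subsection{The Wronskian}

Renumber the $F_j$ so that $F_1,\dots,F_r$ form a basis of their span over $\C$,
as functions on $P$. By Lemma \ref{Lem:nonzero}, we have $r\geq1$. Also
$r\leq|\BB|\leq(\mu+1)^n$, and this bound does not depend on $l$. On $P$ we can
write
\[
G_z=\sum_{j\leq r}f_j(z)F_j ,
\]
where $f_j-\varphi_j$ is a linear combination of $\varphi_{r+1},\dots,\varphi_R$.
So $f_1$ is a form of degree $\mu$ which is not identically zero on $V$. The
solutions in $S'$ with $f_1(z)=0$ form the first subset which is cut.

Linearly independent power series in characteristic zero have a non-zero
generalised Wronskian (see \cite{BD}). That is, there are multi-indices
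$\alpha_1,\dots,\alpha_r$ with $|\alpha_i|<r$ such that
\[
W=\det\bigl((p_1\cdots p_n)^{l\mu}\,\Pi^r\,D^{\alpha_i}F_j\bigr)_{i,j\leq r}
\]
is not identically zero on $P$. This is a polynomial of degree at most $C_2l$.

Let $(z,p)\in S'$ with $f_1(z)\neq0$. On $P$, a column operation replaces $F_1$ by
$G_z/f_1(z)$. By Lemma \ref{Lem:vanish}, $W|_P$ therefore vanishes at $p$ to order
at least $E/C_1-r$. For $l\geq l_0$, this is at least $l/C_3$. Lemma
\ref{Lem:mult} now shows that these solutions are cut in degree $n\Gamma C_2C_3$.

Thus Proposition \ref{Prop:cut} holds with $\Gamma'=\max(\mu,\lceil n\Gamma
C_2C_3\rceil)$, and Theorem \ref{Thm:diag} is proved. \qed

\section{Powers in the class group}
\label{s:powers}

We now prove Theorem \ref{Thm:class}. Implied constants may depend on $l$, and we
may assume that $\Delta$ is large in terms of $l$. For a parameter $\eta>0$, put
\[
Z=\Delta^{(1+\eta)/(2l)}.
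\]
Choose one prime $\p$ of $K$ above each split prime $p\in[Z/2,Z]$. Call an
$n$-tuple of distinct such primes \emph{linked} if $\p_1^l,\dots,\p_n^l$ lie in the
same ideal class. Within each class, we can group all but at most $n-1$ of the
primes into disjoint linked tuples. By Lemma \ref{Lem:split},
\begin{equation}\label{eq:linked}
|\Cl^l|+\#\{\text{linked $n$-tuples}\}\gg_n Z/\log Z .
\end{equation}

Given a linked tuple, choose an ideal $\ic$ with $\ic\,\p_i^l=\alpha_i\OO_K$ for
all $i$. Then $Q(\alpha)=\NN(\alpha)/\NN\ic$ is a quadratic form on
$\ic\cong\Z^2$, and $Q(\alpha_i)=p_i^l$. In a suitably oriented basis of $\ic$,
the determinant of $\alpha_i$ and $\alpha_j$ is the integer
\[
y_{ij}=\frac{\alpha_i\bar\alpha_j-\bar\alpha_i\alpha_j}{\NN\ic\,\sqrt{-\Delta}}.
\]
For $i\neq j$, the ideal $(\p_i/\p_j)^l$ is not invariant under conjugation, so
$\alpha_i/\alpha_j\notin\Q$. Hence
\begin{equation}\label{eq:y}
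0<|y_{ij}|\leq2Z^l/\sqrt\Delta\leq2Z^{\eta l}.
\end{equation}

\subsection{Large exponents}

Any binary quadratic form satisfies
\[
\sum_{i=1}^4\frac{Q(\alpha_i)}{\prod_{j\neq i}y_{ij}}=0 .
\]
By homogeneity, it suffices to check this for vectors $(x_i,1)$. There it says
that the third divided difference of a quadratic polynomial vanishes. Multiply by
$\prod_{i<j}y_{ij}$. By (\ref{eq:y}), every linked quadruple satisfies
\[
c_1p_1^l+c_2p_2^l+c_3p_3^l+c_4p_4^l=0,\qquad0<|c_i|\leq8Z^{3\eta l}.
\]

Take $\e$ and $l_0$ from Theorem \ref{Thm:diag} with $n=4$ and $\beta=1/2$. We may
assume that $\e\leq1/2$. Let $l\geq l_0$ and $\eta=\e/4$. Then
$|c_i|\leq Z^{\e l}<(Z/2)^l$. No subsum with one or three terms vanishes, since the
$c_i$ are non-zero. A vanishing subsum with two terms would give $p_j^l\mid c_i$,
which is impossible.

There are thus $O(Z^{1/2})$ linked quadruples. By (\ref{eq:linked}),
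\[
|\Cl^l|\gg Z/\log Z\gg\Delta^{(1+\e/8)/(2l)}\qquad(l\geq l_0),
\]
and $\e$ is an absolute constant.

\subsection{The remaining exponents}

Only finitely many $l$ are left. For each of them it suffices to obtain some
exponent greater than $1/(2l)$. Siegel's theorem gives
$|\Cl|\gg\Delta^{1/2-o(1)}$. Together with genus theory, this settles $l=2$ and
$l=4$. Chan and Koymans \cite[Thm.~1.1]{CK} prove that
$|\Cl[3]|\ll\Delta^{0.3194}$, so $|\Cl^3|\gg\Delta^{0.18}$.

Now let $l\geq5$, and consider linked triples. Put
$(y_1,y_2,y_3)=(y_{23},y_{31},y_{12})$ and $A_i=y_i^2p_i^l$. Write
$\alpha_1\bar\alpha_2/\NN\ic=(x+y_3\sqrt{-\Delta})/2$. Since
$\sum y_i\alpha_i=0$, we have
\begin{equation}\label{eq:x}
A_3=A_1+A_2+y_1y_2x,\qquad x^2+\Delta y_3^2=4(p_1p_2)^l .
\end{equation}
Eliminating $x$ gives
\begin{equation}\label{eq:Heron}
A_1^2+A_2^2+A_3^2-2(A_1A_2+A_1A_3+A_2A_3)+\Delta(y_1y_2y_3)^2=0 .
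\end{equation}
Fix the $y_i$. Then (\ref{eq:Heron}) is a surface of degree $2l$ in the variables
$p_1,p_2,p_3$. Its leading form is the pull-back of a smooth conic by a map which
is \'etale away from the coordinate lines. None of these lines is a component, so
the leading form is squarefree. Eisenstein's criterion, applied to the homogenised
equation, shows that the surface is absolutely irreducible.

\begin{Lemma}\label{Lem:curves}
An irreducible curve on (\ref{eq:Heron}) which does not lie in a coordinate plane
has degree at least $4$.
\end{Lemma}

\begin{proof}
One of the products $p_ip_j$ with $i\neq j$ is non-constant on the curve. By
symmetry, let it be $p_1p_2$. Define $x$ by the first equation in (\ref{eq:x}), and
put $u_\pm=(x\pm y_3\sqrt{-\Delta})/2$. Then $u_+-u_-$ is a non-zero constant, and
$u_+u_-=(p_1p_2)^l$.

On the smooth projective model, the zeros of $u_+$ and of $u_-$ thus have order at
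least $l$. The poles have order at least $l/2$. The Riemann--Hurwitz formula for
$u_+$ gives $2g-2\geq(1-4/l)\deg u_+>0$. But curves of degree at most $3$ have
genus at most $1$.
\end{proof}

We now use two results on integer points of size at most $Z$, valid for any
$\xi>0$. On an absolutely irreducible surface of degree $e$ in $\mathbb A^3$ with
integer coefficients of size $Z^{O(1)}$, these points lie on
$O(Z^{2/\sqrt e+\xi})$ curves of degree $O_{e,\xi}(1)$ contained in the surface
\cite[Thm.~14]{HB3}. An irreducible curve of degree $e'$ contains
$O_{e',\xi}(Z^{1/e'+\xi})$ of them \cite{P}.

Since $\sqrt{2/5}+1/4<0.9$, Lemma \ref{Lem:curves} shows that each choice of the
$y_i$ accounts for $O(Z^{0.9})$ linked triples. Take $\eta=1/(40l)$. By
(\ref{eq:y}), there are $O(Z^{0.975})$ linked triples in all. So
(\ref{eq:linked}) gives $|\Cl^l|\gg\Delta^{(1+\eta/2)/(2l)}$. This completes the
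proof of Theorem \ref{Thm:class}, and hence of Theorem \ref{Thm:degree}. \qed

\section{Open questions}
\label{s:open}

Both main theorems fall well short of what one expects.

\begin{Question}
Is $N(k)$ bounded by a polynomial in $k$?
\end{Question}

We cannot even prove that $N(k)\leq k^{o(k)}$. The inequalities of Lemma
\ref{Lem:four} allow $\rho>0$ whenever $0<B<A$.

\begin{Question}
Does Theorem \ref{Thm:degree} hold with the bound $\Delta_K\ll_{k,\e}d^{2+\e}$?
\end{Question}

This would be best possible. Every field $K$ has Hecke characters modulo $5\OO_K$
of any $\infty$-type, and their values generate a field of degree $O(|\Cl|)$. By
Lemma \ref{Lem:degree}, a positive answer would follow from the conjecture that
$|\Cl[l]|\ll_{l,\e}\Delta^\e$. Our constant $\delta$ is small, because the degree
bounds grow quickly in the induction of Section \ref{s:diag}, and we have not
computed it.

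\end{document}
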